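\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\varphi}
\newcommand{\W}{\wedge}
\newcommand{\G}{\mathrm G}
\newcommand{\M}{\mathrm M}
\newcommand{\T}{\mathrm T}
\newcommand{\K}{\mathrm K}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\xo}{\chi_{\mathrm{orb}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}

\title{Closed G$_2$-structures with a two-torus of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact manifold, a parallel $\G_2$-structure $\f$ satisfies $p_1\cdot[\f]\le0$. We prove that this inequality holds for every closed $\G_2$-structure whose automorphism group has dimension at least two, and we describe the manifolds on which equality occurs. The hypothesis on the dimension is sharp. We also construct compact examples, of infinitely many homotopy types, on which a two-torus of automorphisms does not act almost freely.
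\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a compact seven-dimensional manifold with a closed $\G_2$-structure, that is, a closed definite 3-form $\f$. A basic problem is to decide which properties of parallel $\G_2$-structures persist under the sole condition $d\f=0$ (see \cite{Bry,FR}). One of these properties concerns the number
\[
p_1(\M)\cdot[\f]:=\langle p_1(\M)\cup[\f],[\M]\rangle .
\]
When $\f$ is parallel, this number is a negative multiple of the squared $L^2$-norm of the curvature. Hence it is non-positive, and it vanishes only if $\M$ is covered by a torus \cite[\S10.2]{Joy}. For closed $\G_2$-structures, Cleyton and Ivanov \cite{CI} obtained an integral formula for the same number, but it contains terms of both signs.

Podest\`a and Raffero showed that symmetries strongly constrain closed $\G_2$-structures. For $\M$ compact, the identity component of $\Aut(\M,\f)$ is a torus \cite{PR1}. A non-parallel example with a transitive reductive group is locally the product of a line and a coadjoint orbit of $\SU(2,1)$ or $\mathrm{SO}(4,1)$ \cite{PR3}. More recently, Yao and Zhou \cite{YZ} described closed $\G_2$-structures with a three-torus of automorphisms in terms of hypersymplectic structures. One is thus led to ask how much symmetry is needed to recover the inequality above. We determine the exact amount.

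\begin{theorem}\label{Main}
Let $\f$ be a closed $\G_2$-structure on a compact connected manifold $\M$, and let $\T\subseteq\Aut(\M,\f)$ be a two-torus. Denote by $Y_1,\dots,Y_m$ the three-dimensional components of the fixed point sets of the circle subgroups of $\T$. Then
\begin{enumerate}[\rm i)]
\item $p_1(\M)\cdot[\f]\ \le\ -2\sum_{j=1}^m\Vol(Y_j)\ \le\ 0$;
\item $p_1(\M)\cdot[\f]=0$ if and only if $p_1(\M)=0$ in $H^4(\M;\R)$. In this case $\T$ acts almost freely, and a finite cover of $\M$ is a principal two-torus bundle over a $5$-manifold that fibres over the circle. The fibre is a closed symplectic $4$-manifold with $c_1=0$ and with the Betti numbers of the four-torus or of the Kodaira--Thurston manifold.
\end{enumerate}
Moreover,
\begin{enumerate}[\rm i)]\setcounter{enumi}{2}
\item for every $k\ge1$ there is a non-parallel example with $m=2k$ for which the first inequality in {\rm i)} is an equality. There are also compact examples with $\dim\Aut(\M,\f)=1$ and $p_1(\M)\cdot[\f]>0$.
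\end{enumerate}
\end{theorem}

No assumption is made on the torsion, the curvature or the isotropy groups. The proof reduces $\M$ by the multi-moment map of Madsen and Swann \cite{MS}. The reduced spaces are 4-orbifolds carrying a definite \emph{pair} of closed 2-forms, a structure considered by Donaldson \cite{Don}. They come with no third closed form, so the recent classification of closed hypersymplectic 4-manifolds \cite{OAI} does not apply to them. The sign in i) comes instead from the gauge-theoretic bounds of Bauer \cite{Bau} and Li \cite{Li}, combined with the period map of K3 surfaces.

The theorem has the following consequences.

\begin{corollary}\label{cor}\
\begin{enumerate}[\rm i)]
\item Let $\f$ be a closed $\G_2$-structure on a compact connected manifold with vanishing real Pontryagin class, for instance on a compact quotient of a Lie group by a lattice. If $\dim\Aut(\M,\f)\ge2$, then no non-zero infinitesimal automorphism of $\f$ has a zero.
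\item If a symplectic half-flat structure $(\omega,\psi)$ on a compact connected $6$-manifold has a non-zero infinitesimal automorphism, then the Miyaoka--Yau inequality $c_2\cdot[\omega]\ge0$ holds.
\end{enumerate}
\end{corollary}

The first statement holds because every circle in a torus of dimension at least two lies in a two-torus. For the second, take the product with a circle and use $p_1=-2c_2$.

These results fall short of the central question in the subject, namely which compact spin 7-manifolds admit a closed $\G_2$-structure. In particular, they say nothing about $S^7$ (see \cite{FF}), as our arguments need the symmetry.

Section \ref{prel} describes the singular set of the action and the reduced spaces, and states the two theorems from four-dimensional geometry that we use. Section \ref{proof} contains the proof of Theorem \ref{Main}.

\subsection*{Notation}
We identify $\T$ with $\R^2/\Z^2$ and denote by $X_1,X_2$ the corresponding vector fields on $\M$. A form is \emph{basic} if it is $\T$-invariant and annihilated by $\iota_{X_1}$ and $\iota_{X_2}$. The orbifold Euler characteristic is denoted by $\xo$, and $e^{ijk}$ stands for $e^i\W e^j\W e^k$.

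\section{Preliminaries}\label{prel}

At each point of $\M$ there is an oriented orthonormal coframe in which
\[
\f=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}.
\]
The cross product is defined by $g_\f(u\times v,w)=\f(u,v,w)$, and it satisfies $|u\times v|=|u\W v|$. If $u,v$ are independent, then $u,v,u\times v$ span an associative 3-plane $V$, so that $\f|_V$ is its volume form. We orient $V$ by $\f$, and $E:=V^\perp$ so that $V\oplus E$ is positively oriented. Then $w\mapsto\iota_w\f|_E$ is an isomorphism from $V$ onto the space of self-dual 2-forms of $E$. We also recall that the diagonal subgroup of $\SU(3)$, acting on $\R^7=\C^3\oplus\R$, is a maximal torus of $\G_2$.

From now on, $\M,\f,\T$ are as in Theorem \ref{Main}. We let $\Sigma$ be the set where $X_1\W X_2=0$, that is, the set of points with infinite isotropy group.

\begin{lemma}\label{sing}
There is a closed invariant one-dimensional submanifold $B$, possibly empty, such that $\Sigma=B\cup Y_1\cup\dots\cup Y_m$ and $Y_i\cap Y_j\subseteq B$ for $i\neq j$. Each $Y_j$ is associative, and the circle fixing it acts on its oriented normal spaces as on $\C^2$ with weights $(1,-1)$. If $m=0$, then $\T$ has no fixed points.
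\end{lemma}

\begin{proof}
There are finitely many isotropy groups, and their isotropy representations are faithful. A circle fixing a point acts on the tangent space $\C^3\oplus\R$ with coprime weights $(a,b,c)$ such that $a+b+c=0$. Its fixed subspace is the line $\R$, unless the weights are $(1,-1,0)$ up to order, in which case it is the associative plane $\C\oplus\R$.

At a fixed point of $\T$, the group acts as a maximal torus of $\SU(3)$. Hence the fixed set of $\T$ is a union of circles, and each of its points lies on some $Y_j$. We let $B$ be the union of the one-dimensional components of the fixed sets of the non-trivial subtori. The remaining claims hold because two distinct circle subgroups generate $\T$.
\end{proof}

The 1-form $\nu:=\f(X_1,X_2,\cdot)$ is closed and basic, and it vanishes exactly on $\Sigma$. Its integral over a loop $\gamma$ is the integral of $\f$ over the 3-cycle $\T\times\gamma\to\M$. Therefore, if $[\f]$ is rational, the following condition holds:
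\begin{equation}\label{rat}
\nu=d\mu\quad\text{for some invariant map }\mu:\M\to\R/\ell\Z,\quad \ell>0 .
\end{equation}
The map $\mu$ is locally constant on $\Sigma$, so it has finitely many critical values. For a regular value $t$, we put $Q_t:=\mu^{-1}(t)/\T$. This is a closed orbifold, possibly empty, whose diffeomorphism type is locally constant in $t$.

We call a closed connected oriented 4-orbifold \emph{admissible} if its local groups are cyclic and it carries closed 2-forms $\omega_1,\omega_2$ which span, at every point, a positive definite plane for the wedge product. Both forms are self-dual for a suitable metric. The local groups therefore lie in $\SU(2)$, and the singular points are isolated, of type $\C^2/\Z_k$. Connected finite orbifold covers of admissible orbifolds are admissible.

\begin{lemma}\label{red}
Every component of $Q_t$ is admissible.
\end{lemma}

\begin{proof}
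The forms $\iota_{X_i}\f$ are closed and invariant. Their restrictions to $\mu^{-1}(t)$ are basic, since $\nu$ restricts to zero. The tangent space of $Q_t$ is identified with $E=\langle X_1,X_2,X_1\times X_2\rangle^\perp$, where the two forms are self-dual and independent. An isotropy group fixes $E^\perp$ pointwise, so it acts faithfully on $E$ as a finite abelian subgroup of $\SU(2)$. Such a group is cyclic.
\end{proof}

We will use the following two results.

\begin{theorem}[Bauer \cite{Bau}, Li \cite{Li}]\label{BL}
A closed connected symplectic $4$-manifold with $c_1=0$ and $b^+\ge2$ has
\[
(b_1,b^+,b^-)=(0,3,19),\quad(4,3,3)\quad\text{or}\quad(3,2,2).
\]
\end{theorem}

These are the Betti numbers of the K3 surface, the four-torus and the Kodaira--Thurston manifold. We denote by $\Lambda$ the even unimodular lattice of signature $(3,19)$.

\begin{theorem}[Kobayashi--Todorov \cite{KT}]\label{KT}
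For every positive definite $3$-plane $\Pi\subset\Lambda\otimes\R$, there is a compact hyperk\"ahler $4$-orbifold whose minimal resolution is a marked K3 surface, and whose exceptional curves form a basis of the root system $\{\delta\in\Lambda\cap\Pi^\perp:\delta^2=-2\}$.
\end{theorem}

\section{Proof of the Main Theorem}\label{proof}

We first study admissible orbifolds. We then express $p_1(\M)\cdot[\f]$ in terms of the reduced spaces and deduce i) and ii). The examples are constructed last.

\subsection{The Euler characteristic of the reduced spaces}

The next argument adapts a covering method familiar from the study of singular K3 surfaces (see e.g.\ \cite{KZ}). Theorem \ref{BL} was applied to resolutions of symplectic orbifolds by Chen \cite{Che}.

\begin{proposition}\label{euler}
An admissible orbifold $Q$ has $\xo(Q)\ge0$. If $\xo(Q)=0$, then $Q$ has connected covers of arbitrarily large degree which are manifolds, and these have the Betti numbers of the four-torus or of the Kodaira--Thurston manifold.
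\end{proposition}

\begin{proof}
The form $\omega_1$ is symplectic. The component of $\omega_2$ orthogonal to $\omega_1$ trivializes its canonical bundle. By the equivariant Darboux theorem, we may replace a neighbourhood of each singular point $\C^2/\Z_{k_i}$ by its minimal resolution, obtaining a symplectic manifold $\widetilde Q$ \cite{MW}. These local resolutions have trivial canonical bundle and their boundaries have $H^1=0$. Hence $c_1(\widetilde Q)=0$. The classes of $\omega_1,\omega_2$ show that $b^+(\widetilde Q)\ge2$, so Theorem \ref{BL} applies.

The exceptional spheres span a negative definite lattice $R=\bigoplus_i A_{k_i-1}$. Consequently
\begin{equation}\label{bound}
\sum_i(k_i-1)\le19,\qquad
\xo(Q)=\chi(\widetilde Q)-\sum_i\Big(k_i-\frac1{k_i}\Big)\in\Big[-\frac{57}2,\,24\Big].
\end{equation}
The same bounds hold for all connected finite orbifold covers of $Q$.

Suppose first that the degrees of these covers are unbounded. As $\xo$ is multiplicative, \eqref{bound} gives $\xo(Q)=0$. Passing to Galois closures, we find Galois covers of arbitrarily large degree $d$. If such a cover has a singular point, then it has at least $d/\max k_i$ of them, which contradicts \eqref{bound} for large $d$. So these covers are manifolds with zero Euler characteristic, and Theorem \ref{BL} gives their Betti numbers.

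Suppose now that the degrees are bounded. It remains to prove that $\xo(Q)>0$, and for this we may replace $Q$ by a cover of maximal degree. Every finite cover of the regular part $Q^\circ$ extends to an orbifold cover of $Q$. Hence $H_1(Q^\circ;\Z)=0$, and so $H_1(\widetilde Q;\Z)=0$. Since $\widetilde Q$ is spin, Theorem \ref{BL} gives $H_2(\widetilde Q;\Z)\cong\Lambda$. The homology sequence of the pair $(\widetilde Q,Q^\circ)$ reads
\begin{equation}\label{seq}
\Lambda\longrightarrow R^*\longrightarrow H_1(Q^\circ;\Z)\longrightarrow0 ,
\end{equation}
and it shows that $R$ is primitive in $\Lambda$.

A very general positive 3-plane $\Pi\subset R^\perp\otimes\R$ then satisfies $\Lambda\cap\Pi^\perp=R$. Theorem \ref{KT} provides a hyperk\"ahler orbifold $Q'$ with the same singularities as $Q$, and $\xo(Q')=\xo(Q)$ by \eqref{bound}. As $Q'$ is Ricci-flat, the Gauss--Bonnet formula gives $\xo(Q')>0$ unless $Q'$ is flat.

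Assume that $Q'$ is flat. The sequence \eqref{seq} for $Q'$ shows that its orbifold fundamental group is perfect. Its holonomy group is then a finite perfect subgroup of $\SU(2)$ preserving a lattice of $\R^4$. This group is non-trivial, as $Q'$ is not a torus, so it is the binary icosahedral group. But an element of order five in $\SU(2)$ has irrational trace on $\R^4$, a contradiction.
\end{proof}

\subsection{The inequality and the equality case}

\begin{proposition}\label{formula}
If \eqref{rat} holds, then
\begin{equation}\label{loc}
p_1(\M)\cdot[\f]=-2\sum_{j=1}^m\int_{Y_j}\f\;-\;2\int_{\R/\ell\Z}\xo(Q_t)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a representative of $[\f]$.}
An invariant tubular neighbourhood of $B$ has $H^3=0$. Cutting off an invariant primitive of $\f$ there, we obtain an invariant form $\f_1$, cohomologous to $\f$, which vanishes within distance $3\delta$ of $B$ for some $\delta>0$.

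Choose $\varepsilon<\delta$ so small that the tubes of radius $\varepsilon$ around the $Y_j$ are embedded and meet one another only in the $\delta$-neighbourhood $U_0$ of $B$. Let $\pi_j$ be the projection of the $j$-th tube onto $Y_j$. The radial homotopy operator gives an invariant 2-form $\beta_j$ on this tube with $\f_1-\pi_j^*\f_1=d\beta_j$, and $\beta_j$ vanishes on $U_0$. We cut off each $\beta_j$ outside the tube $U_j$ of radius $\varepsilon/2$ and subtract its differential from $\f_1$. The result is a closed form $\f'=\f+d\beta$, with $\beta$ invariant, such that
\[
\f'=0\ \text{ on }U_0,\qquad \f'=\pi_j^*\f_1\ \text{ on }U_j\quad(j\ge1).
\]
The form $\f'$ need not be definite. As $X_1,X_2$ are dependent along $Y_j$, the 1-form $\nu':=\f'(X_1,X_2,\cdot)$ vanishes on the neighbourhood $U:=U_0\cup\dots\cup U_m$ of $\Sigma$. Moreover $\nu'=\nu+dh$, where $h:=\beta(X_1,X_2)$ vanishes on $\Sigma$.

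\emph{Step 2: a representative of $p_1$.}
On $\M^\circ:=\M\smallsetminus\Sigma$, choose invariant 1-forms $\Theta_1,\Theta_2$ with $\Theta_i(X_j)=\delta_{ij}$. Let $\nabla$ be the Levi Civita connection and put
\[
A:=\sum_{i=1}^2\Theta_i\otimes(\mathcal L_{X_i}-\nabla_{X_i}).
\]
The invariant metric connection $\nabla+A$ differentiates along $X_i$ by the Lie derivative. Its Pontryagin form $p^\circ$ is therefore basic. Let $f$ be an invariant function which is $0$ near $\Sigma$ and $1$ outside a neighbourhood of $\Sigma$ much thinner than $U$. The Pontryagin form $p$ of $\nabla+fA$ is defined on all of $\M$, and it equals $p^\circ$ outside $U$. Contracting with $X_1$ and $X_2$, we see that $p^\circ\W\f'=\Theta_1\W\Theta_2\W\nu'\W p^\circ$ on $\M^\circ$, and this form vanishes on $U\smallsetminus\Sigma$. Hence
\begin{equation}\label{split}
p_1(\M)\cdot[\f]=\sum_{j=1}^m\int_{U_j}p\W\pi_j^*\f_1+\int_{\M^\circ}\Theta_1\W\Theta_2\W\nu'\W p^\circ .
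\end{equation}

\emph{Step 3: the contribution of $Y_j$.}
Let $y\in Y_j$ lie in the support of $\f_1$, and let $D$ be the fibre of $U_j$ over $y$. The disc $D$ meets $\Sigma$ only at $y$, and $f=1$ near $\partial D$. Consider the equivariant Pontryagin form of $\nabla+fA$ for the circle fixing $Y_j$. Its restriction to $D$ vanishes near $\partial D$. Indeed, the moment of the connection vanishes there, and $p|_D$ is a form of top degree annihilated by a non-zero vector. The localization formula \cite{AB} and Lemma \ref{sing} give, with $u$ the equivariant parameter,
\[
\int_Dp=\frac{u^2+(-u)^2}{u\cdot(-u)}=-2 .
\]
Thus the $j$-th term of \eqref{split} equals $-2\int_{Y_j}\f_1=-2\int_{Y_j}\f$.

\emph{Step 4: the contribution of $\M^\circ$.}
Choose a smooth function $\zeta:\R/\ell\Z\to\R$ such that $\zeta(t)=t_0-t$ near each critical value $t_0$. The invariant function $w:=h-\zeta\circ\mu$ vanishes on $\Sigma$, and
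\[
dw=\nu'-(1+\zeta'(\mu))\,\nu
\]
vanishes near $\Sigma$. So $w$ has compact support in $\M^\circ$. The 6-forms $d\Theta_i\W p^\circ$ are basic, hence zero. Stokes' theorem, applied to $w\,\Theta_1\W\Theta_2\W p^\circ$, now shows that the last term of \eqref{split} equals
\[
\int_{\M^\circ}(1+\zeta'(\mu))\,\Theta_1\W\Theta_2\W d\mu\W p^\circ
=\int_{\R/\ell\Z}(1+\zeta'(t))\Big(\int_{Q_t}p^\circ\Big)dt .
\]
Here the orientations agree because $\Theta_1\W\Theta_2\W\nu$ and $\f$ are both positive on $(X_1,X_2,X_1\times X_2)$.

On $Q_t$, the form $p^\circ$ represents the Pontryagin class of the orbibundle $\R^3\oplus TQ_t$. As the canonical bundle is trivial,
\[
\int_{Q_t}p^\circ=\int_{Q_t}(c_1^2-2c_2)=-2\xo(Q_t).
\]
This number is constant between consecutive critical values, and $\zeta$ vanishes at those values. The term containing $\zeta'$ therefore integrates to zero, which proves \eqref{loc}.
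\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}, {\rm i)} and {\rm ii)}]
As $Y_j$ is associative, $\Vol(Y_j)=\int_{Y_j}\f$. When $[\f]$ is rational, i) follows from Lemma \ref{red} and Propositions \ref{euler} and \ref{formula}. In general, adding small harmonic 3-forms to $\f$ yields $\T$-invariant closed $\G_2$-structures whose classes fill a neighbourhood of $[\f]$ in $H^3(\M;\R)$. They all induce the same orientations on $\M$ and on the $Y_j$. Since rational classes are dense, i) follows by continuity.

The linear function $a\mapsto p_1(\M)\cdot a$ is thus non-positive near $[\f]$. If it vanishes at $[\f]$, it vanishes identically, and $p_1(\M)=0$ in $H^4(\M;\R)$ by Poincar\'e duality. The converse is clear.

Assume now that $p_1(\M)=0$. The remaining claims concern only the action, so we may suppose $[\f]$ rational. By \eqref{loc} and Proposition \ref{euler}, we have $m=0$, and every component of every $Q_t$ has $\xo=0$.

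Suppose that there is a point $x\in\Sigma$. By Lemma \ref{sing}, its orbit is a circle. Its isotropy group $\K$ acts on the slice $\C^3$ as an abelian subgroup of $\SU(3)$, which we may take to be diagonal. The identity component of $\K$ has three non-zero weights, say $a,b>0>c$. By the definition of $\nu$, the Hessian of $\mu$ on the slice is a non-zero multiple of $a|z_1|^2+b|z_2|^2+c|z_3|^2$. The equivariant Morse lemma then shows that, for $t$ on one side of $\mu(x)$, a component $Q$ of $Q_t$ contains an open suborbifold $(S^3\times D^2)/\K$.

This suborbifold has finite orbifold fundamental group $\pi_0(\K)$. Its zero section $S^3/\K$ has non-zero self-intersection, because $c\ne0$. In a manifold covering $Q$ with degree $d$, the preimage of the zero section consists of at least $d/|\pi_0(\K)|$ disjoint closed surfaces, each with non-zero self-intersection. Their homology classes are independent. But Proposition \ref{euler} provides such covers with $d$ arbitrarily large and $b_2\le6$. This contradiction shows that $\Sigma$ is empty.

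So the action is almost free and $\mu$ is a submersion. If $\ell$ generates the periods of $\nu$, the fibres of $\mu$ are connected, and $\M/\T$ is the mapping torus of an admissible orbifold $Q$ with $\xo(Q)=0$. By Proposition \ref{euler}, the orbifold fundamental group of $Q$ has a characteristic subgroup of finite index which defines a manifold $\widehat Q$ with the stated Betti numbers. The monodromy lifts to $\widehat Q$, and the mapping torus of a lift is a manifold finitely covering $\M/\T$. The pull-back of $\M\to\M/\T$ to this manifold is a principal $\T$-bundle and a finite cover of $\M$.
\end{proof}

\subsection{The examples}

We now prove iii). The first family combines the Gibbons--Hawking ansatz \cite{GH} with the idea behind McDuff's non-Hamiltonian circle action \cite{McD}: the jump of the Chern class at the fixed tori is compensated by monodromy.

Let $N$ be the quotient of $\R^5$, with coordinates $(x_1,x_2,y_1,y_2,y_3)$, by the group generated by the unit translations in $x_1,x_2,y_1,y_2$ and by
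\[
(x,y)\mapsto(x_1-y_1,\ x_2-y_2,\ y_1,\ y_2,\ y_3+1).
\]
It is a principal two-torus bundle over the flat torus $T^3=\R^3/\Z^3$ with coordinates $y$. The forms $\xi_i:=dx_i+y_3\,dy_i$, $i=1,2$, and $\eta:=\xi_1\W dy_2-\xi_2\W dy_1$ are defined on $N$ and satisfy
\begin{equation}\label{str}
d\xi_i=dy_3\W dy_i,\qquad d(\xi_1\W\xi_2)=\eta\W dy_3,\qquad d\eta=2\,dy_1\W dy_2\W dy_3 .
\end{equation}

Fix distinct points $q_1,\dots,q_{2k}\in T^3$ with $y_3=0$, and put $\kappa:=2\pi k$. The equation
\[
\sum_{a=1}^3\partial_a^2V=2\kappa-2\pi\sum_{j=1}^{2k}\delta_{q_j}
\]
on $T^3$ has a solution, as its right-hand side has integral zero. Near $q_j$ the function $V-\frac1{2r}$ is smooth, where $r$ is the distance from $q_j$. Adding a constant, we may assume $V>0$. Let $N^\circ$ be the complement of the fibres over the $q_j$, and let $*$ be the Hodge operator of $T^3$. By \eqref{str}, the 2-form $F:=-*dV+\kappa\eta$ is closed on $N^\circ$.

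\begin{lemma}
The periods of $F$ lie in $2\pi\Z$.
\end{lemma}

\begin{proof}
The Euler classes of $N\to T^3$ are $\pm[dy_3\W dy_i]$, $i=1,2$. By the Leray--Serre spectral sequence, $H_2(N^\circ;\Z)$ is generated by four kinds of cycles: a fibre; the tori swept out by an $x_i$-circle over a loop in the base; lifts of small spheres around the $q_j$; and the torus $\{x=0,\ y_3=t\}$ with $0<t<1$.

On the first three kinds, the periods are $0$, integer multiples of $\kappa$, and $2\pi$, respectively. On the last torus, the period is $2\kappa t-\int\partial_3V\,dy_1dy_2$. It does not depend on $t$, so integrating over $t\in(0,1)$ shows that it equals $\kappa$.
\end{proof}

Hence there is a principal circle bundle $P\to N^\circ$ with a connection form $\theta$ such that $d\theta=F$. The 2-forms
\[
\sigma_a:=\theta\W dy_a+V*dy_a,\qquad a=1,2,3,
\]
satisfy $d\sigma_a=\kappa\,\eta\W dy_a$. On $P\times S^1$, with coordinate $s$ on the second factor, define
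\[
\f:=-\kappa\,\xi_1\W\xi_2\W ds+\xi_1\W\sigma_1+\xi_2\W\sigma_2+ds\W\sigma_3 .
\]
By \eqref{str}, the two middle terms are closed and the differentials of the other two cancel. Thus $d\f=0$. In the coframe $f^0=V^{-1/2}\theta$, $f^a=V^{1/2}dy_a$, we have $\sigma_a=f^{0a}+f^{bc}$ for cyclic $(a,b,c)$. After a constant rescaling, $\f$ therefore takes the standard definite form $-e^{123}+\sum_ae^a\W(f^{0a}+f^{bc})$.

We next compactify $P$. Over a small ball $D^3$ centred at $q_j$, we have $N=T^2\times D^3$. Recall the flat Gibbons--Hawking model. The Hopf map $y:\C^2\to\R^3$ is quadratic, and it has a connection form $\theta_0$ with $d\theta_0=-*d\frac1{2r}$. The forms $\sigma_a^0:=\theta_0\W dy_a+\frac1{2r}*dy_a$ are the constant hyperk\"ahler forms of $\C^2$.

The form $F-d\theta_0$ is smooth and closed on $T^2\times D^3$, and it vanishes on the fibres. So it equals $d\alpha$ for a smooth 1-form $\alpha$. After changing $\alpha$ by a closed form, we can identify $P$ over the punctured ball with $T^2\times(D^4\smallsetminus\{0\})$ in such a way that $\theta=\theta_0+\alpha$. Then
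\[
\sigma_a=\sigma_a^0+\alpha\W dy_a+\Big(V-\frac1{2r}\Big)*dy_a
\]
extends smoothly to $T^2\times D^4$. It equals $\sigma_a^0$ along $T^2\times\{0\}$, where $dy=0$.

Adding these $2k$ tori to $P$, we obtain a compact 6-manifold $Z_k$, and $\f$ extends to a closed $\G_2$-structure on $\M_k:=Z_k\times S^1$. The structure group of $P$ and the rotations of $S^1$ form a two-torus of automorphisms. Its singular set consists of $2k$ three-tori, so $m=2k$. The form $\nu$ is a constant multiple of $dy_3$ and the reduced spaces are four-tori. By \eqref{loc}, the first inequality in i) is an equality.

The structure $\f$ is not parallel, because a non-zero Killing field on a compact Ricci-flat manifold has no zeros. The total Betti number of $\M_k$ is at least that of the fixed set of the circle action, namely $16k$. The $\M_k$ thus have infinitely many homotopy types.

Finally, we show that one symmetry is not enough. The coadjoint orbit $\mathcal O=\mathrm{SO}_0(4,1)/\mathrm U(2)$ carries an invariant symplectic half-flat structure $(\omega,\psi)$ \cite{PR2,PR3}. Let $\Gamma\subset\mathrm{SO}_0(4,1)$ be a torsion-free cocompact lattice. Then $Z:=\Gamma\backslash\mathcal O$ is an $S^2$-bundle over a hyperbolic 4-manifold. The base has vanishing real Pontryagin class, so $p_1(Z)=e^2$, where $e\ne0$ is the real Euler class of the vertical bundle.

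The class $e$ is represented by a closed invariant 2-form. Such forms correspond to the centre of $\mathfrak u(2)$, hence they are multiples of $\omega$. So $e=c[\omega]$ with $c\neq0$, and the closed $\G_2$-structure $\f=\omega\W ds+\psi$ on $Z\times S^1$ satisfies
\[
p_1(Z\times S^1)\cdot[\f]=c^2\int_{Z\times S^1}\omega^3\W ds>0 .
\]
Its automorphism group contains a circle. The identity component is a torus by \cite{PR1}, and it has dimension one by i). This completes the proof of Theorem \ref{Main}.

\begin{thebibliography}{99}
\bibitem{AB} M.~F.~Atiyah, R.~Bott, The moment map and equivariant cohomology, \emph{Topology} 23 (1984), 1--28.
\bibitem{Bau} S.~Bauer, Almost complex 4-manifolds with vanishing first Chern class, \emph{J. Differential Geom.} 79 (2008), 25--32.
\bibitem{Bry} R.~L.~Bryant, Some remarks on $\G_2$-structures, \emph{Proceedings of G\"okova Geometry-Topology Conference 2005}, 75--109.
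\bibitem{Che} W.~Chen, Finite group actions on symplectic Calabi--Yau 4-manifolds with $b_1>0$, \emph{J. G\"okova Geom. Topol.} 14 (2020).
\bibitem{CI} R.~Cleyton, S.~Ivanov, Curvature decomposition of $\G_2$-manifolds, \emph{J. Geom. Phys.} 58 (2008), 1429--1449.
\bibitem{Don} S.~K.~Donaldson, Two-forms on four-manifolds and elliptic equations, in \emph{Inspired by S.~S.~Chern}, World Scientific, 2006, 153--172.
\bibitem{FF} A.~Fino, U.~Fowdar, Strong $\G_2$-structures with torsion: a survey and new examples, arXiv:2611.04460.
\bibitem{FR} A.~Fino, A.~Raffero, Recent results on closed $\G_2$-structures, arXiv:2006.13931.
\bibitem{GH} G.~W.~Gibbons, S.~W.~Hawking, Gravitational multi-instantons, \emph{Phys. Lett. B} 78 (1978), 430--432.
\bibitem{Joy} D.~D.~Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.
\bibitem{KZ} J.~Keum, D.-Q.~Zhang, Fundamental groups of open K3 surfaces, Enriques surfaces and Fano 3-folds, \emph{J. Pure Appl. Algebra} 170 (2002), 67--91.
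\bibitem{KT} R.~Kobayashi, A.~N.~Todorov, Polarized period map for generalized K3 surfaces and the moduli of Einstein metrics, \emph{Tohoku Math. J.} 39 (1987), 341--363.
\bibitem{Li} T.-J.~Li, Quaternionic bundles and Betti numbers of symplectic 4-manifolds with Kodaira dimension zero, \emph{Int. Math. Res. Not.} (2006), Art.\ ID 37385.
\bibitem{MS} T.~B.~Madsen, A.~Swann, Multi-moment maps, \emph{Adv. Math.} 229 (2012), 2287--2309.
\bibitem{MW} J.~D.~McCarthy, J.~G.~Wolfson, Symplectic gluing along hypersurfaces and resolution of isolated orbifold singularities, \emph{Invent. Math.} 119 (1995), 129--154.
\bibitem{McD} D.~McDuff, The moment map for circle actions on symplectic manifolds, \emph{J. Geom. Phys.} 5 (1988), 149--160.
\bibitem{OAI} OpenAI, Deforming hypersymplectic four-manifolds to hyperk\"ahler triples, preprint, 2026, github.com/openai/math.
\bibitem{PR1} F.~Podest\`a, A.~Raffero, On the automorphism group of a closed $\G_2$-structure, arXiv:1801.06674.
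\bibitem{PR2} F.~Podest\`a, A.~Raffero, Homogeneous symplectic half-flat 6-manifolds, \emph{Ann. Global Anal. Geom.} 55 (2019), 1--15.
\bibitem{PR3} F.~Podest\`a, A.~Raffero, Closed $\G_2$-structures with a transitive reductive group of automorphisms, arXiv preprint, 2019.
\bibitem{YZ} C.~Yao, Z.~Zhou, Closed $\G_2$-structures with $\mathbb T^3$-symmetry and hypersymplectic structures, arXiv:2601.13747.
\end{thebibliography}

\end{document}
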